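\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathsf{I}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Limits of quantization and sampling]{The Limits of Coarse Quantization
and Slow Sampling in the Stabilization of Nonlinear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how coarse a fixed quantizer and how long a sampling interval can be
if a nonlinear system is to be stabilized from one quantized output.
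The sensor has no memory, no model, and no adjustable parameter.
Let $h$ be the sum of the positive real parts of the eigenvalues of the
linearization. We prove that a logarithmic quantizer of density $\rho$,
read with a period $\tau$ outside a discrete set, permits local exponential
input-to-state stabilization whenever $(1-\rho)e^{h\tau}<2$.
The constant $2$ is optimal, and it exceeds the constant $1+\rho$ that limits
quadratic stabilization. For $\rho=0$, the sensor reports only the sign of
the output. The infimum of the sampling frequency over all self-triggered
controllers is then exactly $h/\ln 2$, so the data-rate limit is reached
without an encoder. We also prove global versions for nonlinear systems that
contract up to a bounded stretch in the measured direction.
The proofs rest on two Lyapunov functionals for sets of states, which
integrate volume and mutual information over all scales.
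\end{abstract}

\maketitle

\section{Introduction}
\subsubsection*{Motivation and literature review}
A digital controller sees its plant with finite resolution and at isolated
instants. One resource can be traded for the other, and a basic question is
where this trade-off ends. Wakaiki \cite{Wakaiki} studied the two resources
together for nonlinear systems whose ideal closed loop is contracting.
In that work, the input and the next sampling time are computed from a
quantized state, and the quantizer is centered at the origin so that the
sensor need not run an estimator. The conditions obtained there are only
sufficient and call for a rather fine quantizer. Disturbances, model errors,
and delays are left open.

Two classical results suggest what the limit might be. Consider a
discrete-time linear plant, and let $M$ be the product of the moduli of its
unstable eigenvalues. Elia and Mitter \cite{EM} showed that a single-input
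plant is quadratically stabilizable through a logarithmic quantizer of density
$\rho$ precisely when
\begin{equation}\label{eq:EM}
(1-\rho)M<1+\rho .
\end{equation}
Fu and Xie \cite{FX} treated a quantized scalar output and linear dynamic
controllers. Condition \eqref{eq:EM} remains necessary for quadratic
stabilization in that setting, and nonminimum-phase zeros make the requirement
stricter. The second result is the data-rate theorem \cite{TM,NE}, by which
the critical amount of information is $\log_2M$ bits per sample. It holds
locally for nonlinear plants \cite{NEMM,Kawan}; see \cite{LH} for global
sufficient conditions.

The two results concern different sensors. The first uses a fixed quantizer.
The schemes behind the second use an encoder that knows or reconstructs the
state, distributes its bits among the modes, and changes its range as in
\cite{BL}. This is also so when the encoder is built from logarithmic
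quantizers \cite{YSFX}. For first-order plants, it is known that one
comparison with an adjustable threshold per sample suffices exactly when $M<2$
\cite{KPRS,CGV}. Adjustable thresholds on a scalar output of a higher-order
plant are studied in \cite{CGV,RGR}, but we are not aware of a sharp condition
in terms of $M$ in that literature.

\subsubsection*{Problem description}
We consider a nonlinear plant with one measured output. At each sampling time,
the controller learns which cell of a fixed logarithmic quantizer contains
this output. It then chooses the input and the next sampling time from all
past data. Apart from the request for a sample, nothing is sent to the sensor.
The limiting case $\rho=0$ is a comparator with threshold zero.

Although the thresholds are fixed, the input can move the set of possible
states relative to them, as Delchamps \cite{Delchamps} observed. The
difficulty is that this set can be cut only along the level sets of the
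output. Its volume may then tend to zero while it grows long and thin.
For a nonlinear plant, it also loses convexity.

\subsubsection*{Comparisons and contributions}
With sampling period $\tau$, the linearized plant has $M=e^{h\tau}$.
We prove the following.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For all $\tau$ outside a discrete set, local exponential input-to-state
stabilization is possible if
\begin{equation}\label{eq:main}
(1-\rho)e^{h\tau}<2
\end{equation}
(Theorem~\ref{thm:log}). The result is global for linear plants, and there is
no condition on the dimension or on the zeros. Thus the critical density
$(M-1)/(M+1)$ of \eqref{eq:EM} is replaced by $\max\{0,1-2/M\}$.
For linear plants with one unstable eigenvalue, \eqref{eq:main} is also
necessary. For all linear plants and all self-triggered schedules, it is
necessary up to an absolute constant (Theorem~\ref{thm:converse}).
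\item With a comparator, the infimum of the sampling frequency is $h/\ln2$
for every plant (Theorem~\ref{thm:sign}). Hence \eqref{eq:main} contains the
data-rate theorem as the case $\rho=0$, where \eqref{eq:EM} admits no
unstable plant.
\item Suppose that a nonlinear sampled plant contracts up to a stretch by a
factor $N$ in the measured direction, and that it is suitably controllable.
If $N<2$, then a logarithmic quantizer of any density gives global
exponential input-to-state stability (Theorem~\ref{thm:global}), and a
comparator stabilizes any prescribed ball of initial states
(Theorem~\ref{thm:sign}). The constant $2$ is optimal in both statements.
\end{enumerate}
Compared with \cite{Wakaiki}, one output replaces the full state, unknown
disturbances are allowed, and (i) and (ii) need only a stabilizable and
detectable linearization. The price is paid by the controller, which
propagates sets and probes the plant. The state norm need not decrease
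monotonically, and we do not estimate the overshoot or the radius in the
local results.

The main new tools are the two cutting lemmas,
Lemmas~\ref{lem:cut_convex} and \ref{lem:cut_compact}. Several ingredients
come from elsewhere. Volumes of parallel bodies serve as potentials in
contextual search \cite{LPS}. Integrating over scales and then optimizing over
measures is modeled on the theory of majorizing measures \cite{Talagrand}.
Monotonicity under contractions is taken from \cite{PP} for volumes and from
\cite{AL} for entropy. The norm in Lemma~\ref{lem:metric} is dual to the
Riccati construction of \cite{EM}. The scale update in Lemma~\ref{lem:scale}
combines zooming \cite{BL}, performed here inside the controller, with a norm
estimator \cite{SW}.

\subsubsection*{Paper organization}
Section~\ref{sec:assump} states the assumptions, and Section~\ref{sec:sets}
constructs the two functionals. Sections~\ref{sec:log} and \ref{sec:sign}
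treat logarithmic and one-bit quantization. Section~\ref{sec:lure} verifies
the global assumption for Lur'e systems. Examples and open questions follow
in Sections~\ref{sec:examples} and \ref{sec:conclusion}.

\subsubsection*{Notation}
Norms on $\R^n$ come from an inner product, which we take to be the standard
one after a linear change of coordinates. The closed unit ball is $\ball$.
For a compact set $K$, we put $\|K\|\coloneqq\max_{x\in K}\|x\|$.
Mutual information and differential entropy are written $\MI$ and $\Ent$ and
use natural logarithms. The letter $\kappa$ denotes a positive constant that
may change from line to line. It never depends on states, sets, time,
disturbances, or the scale $\mu$ used below.

\section{Basic assumptions and system properties}\label{sec:assump}
\subsection{Assumptions on nonlinear systems}
Consider the plant
\begin{equation}\label{eq:plant}
\dot x(t)=f\big(x(t),u(t)\big)+w(t),\quad x(0)=x_0;\qquad
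y_k=g\big(x(t_k)\big)+v_k,
\end{equation}
where $x(t)\in\R^n$, $u(t)\in\R^m$, and $y_k\in\R$. The measurable disturbance
$w$ and the noise $v$ are unknown. The local results use the following
assumption only.

\begin{assumption}\label{assump:local}
The functions $f$ and $g$ are continuously differentiable and vanish at the
origin. For $A\coloneqq\partial_xf(0,0)$, $B\coloneqq\partial_uf(0,0)$, and
$C\coloneqq Dg(0)$, the pair $(A,B)$ is stabilizable, the pair $(C,A)$ is
detectable, and $A$ is not Hurwitz.
\end{assumption}

If $A$ is Hurwitz, no feedback is needed locally. We set
\[
h\coloneqq\sum_{i=1}^n\max\{0,\operatorname{Re}\lambda_i(A)\}.
\]

The global results are stated for a sampled plant
\begin{equation}\label{eq:sampled}
x_{k+1}=F(x_k,u_k)+w_k,\qquad y_k=Cx_k+v_k,
\end{equation}
where $C\neq0$, the input $u_k$ lies in a normed space $\U$, and $F$ is
continuous. We write $d_k\coloneqq\|w_k\|+|v_k|$. A zero-order hold
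corresponds to $\U=\R^m$. If the actuator can generate a waveform between
samples, then $\U=L^\infty([0,\tau];\R^m)$.

Let $e$ be the unit vector with $C=\|C\|e^\top$. For $N\ge1$, let
\[
Sx\coloneqq x+(N-1)(e^\top x)e
\]
be the stretch by $N$ in the measured direction.

\begin{assumption}\label{assump:global}
There exist an inner product on $\R^n$ and constants $N\ge1$,
$\gamma\in(0,1)$, $\Lambda>0$, and $\ell_0\in\mathbb N$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item for all $x,x'\in\R^n$ and $u\in\U$,
\begin{equation}\label{eq:contract}
\|F(x,u)-F(x',u)\|\le\gamma\|S(x-x')\|,\qquad \|F(0,u)\|\le\Lambda\|u\|;
\end{equation}
\item for each $r>0$, there are $u_\pm\in\U$ with $\|u_\pm\|\le\Lambda r$ and
$\pm CF(0,u_\pm)\ge r$;
\item in the absence of disturbances, each $x\in\R^n$ can be steered to $0$
in $\ell_0$ steps by inputs of norm at most $\Lambda\|x\|$.
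\end{enumerate}
\end{assumption}

For $N=1$, condition (i) is contraction in the sense of \cite{LS}. For $N>1$,
it is a sampled form of the differential detectability used in observer design
\cite{SP}. Condition (ii) says that the input can push the output to either
side of zero.

\subsection{Growth and decay properties}
Put $A_\tau\coloneqq e^{A\tau}$ and $B_\tau\coloneqq\int_0^\tau e^{As}B\,ds$.
We call $\tau>0$ \emph{regular} if, in the discrete-time sense,
$(A_\tau,B_\tau)$ is stabilizable and $(C,A_\tau)$ is detectable, and if
$CB_\tau\ne0$.

\begin{lemma}\label{lem:regular}
Under Assumption~\ref{assump:local}, each bounded interval contains only
finitely many periods that are not regular.
\end{lemma}
\begin{proof}
Sampling preserves stabilizability and detectability unless two eigenvalues
of $A$ differ by a nonzero integer multiple of $2\pi i/\tau$; see \cite{KHN}.
The function $\tau\mapsto CB_\tau$ is entire. If it vanished identically,
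then $CA^jB=0$ for all $j\ge0$, and the controllable subspace would be
unobservable. This is impossible, because an eigenvector for an eigenvalue
with nonnegative real part lies in the complexified controllable subspace and
is not annihilated by $C$.
\end{proof}

The next lemma shows that, in a suitable norm, all the instability of a linear
plant lies in the measured direction.

\begin{lemma}\label{lem:metric}
Let $(C,\Phi)$ be a detectable discrete-time pair with
$C\in\R^{1\times n}\setminus\{0\}$, and let
$N>M\coloneqq\prod_i\max\{1,|\lambda_i(\Phi)|\}$. Then there exist an inner
product and $\gamma\in(0,1)$ such that $\|\Phi x\|\le\gamma\|Sx\|$ for all
$x\in\R^n$.
\end{lemma}
\begin{proof}
Choose $\gamma_0\in(0,1)$ such that $M\gamma_0^{-n}<N$ and no eigenvalue has
modulus in $[\gamma_0,1)$. Write
$\Phi/\gamma_0=\operatorname{diag}(\Phi_1,\Phi_2)$ and $C=[C_1~~C_2]$, where
$\Phi_1^{-1}$ and $\Phi_2$ are Schur stable. By detectability,
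\[
W\coloneqq\sum_{j\ge1}(C_1\Phi_1^{-j})^\top C_1\Phi_1^{-j}
\]
is positive definite. It satisfies $\Phi_1^\top W\Phi_1=W+C_1^\top C_1$, and
taking determinants gives $1+C_1W^{-1}C_1^\top=(\det\Phi_1)^2<N^2$.

Equip the second block with a Euclidean norm $|\cdot|$ in which $\Phi_2$ is a
contraction, and set $\|x\|^2\coloneqq x_1^\top Wx_1+R|x_2|^2$. Fix $\eta>0$
with $\gamma^2\coloneqq(1+\eta)\gamma_0^2<1$. For large $R$, we have
$1+\|C\|^2<N^2$ and $(1+\eta^{-1})|C_2x_2|^2\le\eta\|x\|^2$. Hence
\[
\gamma_0^{-2}\|\Phi x\|^2\le\|x\|^2+|C_1x_1|^2
\le(1+\eta)\big(\|x\|^2+|Cx|^2\big).
\]
The claim follows from $\|Sx\|^2=\|x\|^2+(N^2-1)|Cx|^2/\|C\|^2$.
\end{proof}

\section{Preliminary results on uncertainty sets}\label{sec:sets}
Under \eqref{eq:contract}, one step acts on the set of possible states by a
cut, the stretch $S$, and a contraction. We need a measure of size that
decreases under contractions and for which a well-placed cut compensates for
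the stretch. Throughout this section, the unit vector $e$ and $N\ge1$ are
fixed.

\subsection{Convex sets}
Let $\alpha\in(0,1)$. For a nonempty compact convex set $K\subset\R^n$, define
\[
V_\varepsilon(K)\coloneqq\vol(K+\varepsilon\ball),\qquad
\Psi(K)\coloneqq\int_0^\infty
\ln\frac{V_\varepsilon(K)}{\vol(\varepsilon\ball)}\,
\varepsilon^{\alpha-1}d\varepsilon .
\]
If $0\in K$, then
$K+(\varepsilon+\delta)\ball\subset(1+\delta/\varepsilon)(K+\varepsilon\ball)$.
By translation invariance, every such $K$ therefore satisfies
\begin{equation}\label{eq:dilate}
V_\varepsilon(K+\delta\ball)\le(1+\delta/\varepsilon)^nV_\varepsilon(K).
\end{equation}

\begin{lemma}\label{lem:Psi}
The functional $\Psi$ is monotone under inclusion, invariant under isometries,
and homogeneous of degree $\alpha$. Moreover,
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\kappa^{-1}(\diam K)^\alpha\le\Psi(K)\le\kappa(\diam K)^\alpha$;
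\item $\Psi(K+\delta\ball)\le\Psi(K)+\delta^\alpha\Psi(\ball)$ for $\delta>0$;
\item $\Psi(TK)\le\|T\|^\alpha\Psi(K)$ for every linear map $T$ of $\R^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertions follow from the definition. The value
$\Psi(\ball)=n\int_0^\infty\ln(1+1/\varepsilon)\varepsilon^{\alpha-1}
d\varepsilon$ is finite, and $\Psi$ is positive on a unit segment. Since $K$
contains a segment of length $\diam K$ and lies in a ball of that radius, we
obtain (i). Statement (ii) follows from \eqref{eq:dilate}.

Statement (iii) follows from \cite{PP}; here is a direct argument. By
homogeneity and the singular value decomposition, it suffices to treat
$T_tx\coloneqq x+(t-1)(a^\top x)a$ with $\|a\|=1$ and $t\in[0,1]$. The length
of the chord of $T_tK+\varepsilon\ball$ above a point $y\in a^\perp$ is the
maximum minus the minimum of $ta^\top x+a^\top z$ over the pairs
$(x,z)\in K\times\varepsilon\ball$ for which $x+z$ projects to $y$. This set of
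pairs does not depend on $t$. Hence $V_\varepsilon(T_tK)$ is convex in
$t\in\R$. It is even by reflection, and so it is nondecreasing for $t\ge0$.
\end{proof}

The constant in \eqref{eq:main} comes from the following inequality, which is
proved in the Appendix.

\begin{lemma}\label{lem:two}
Let $p$ be a log-concave probability density on $\R$. Let $J_1,J_2$ be compact
intervals of positive length with disjoint interiors, and let $J$ be their
convex hull. Then
\[
\int_{J_1}p\,\int_{J_2}p\le\left(\frac{|J_1|+|J_2|}{2|J|}\right)^2 .
\]
\end{lemma}

For an interval $J$, we write $K_J\coloneqq\{x\in K:e^\top x\in J\}$.

\begin{lemma}\label{lem:cut_convex}
Let $\rho\in[0,1)$ and $(1-\rho)N<2$. There exists $\alpha\in(0,1)$ with the
following property. For every nonempty compact convex set $K$, there is
$c\in e^\top K$ such that
\[
\Psi(SK_J)\le\Psi(K)
\]
for all intervals $J=c\pm[\rho r,r]$ with $r\ge0$ and $K_J\ne\emptyset$.
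\end{lemma}
\begin{proof}
Write $e^\top K=[a,b]$ and $D\coloneqq b-a$. Call a compact interval $J$
\emph{bad} if $K_J\neq\emptyset$ and $\Psi(SK_J)>\Psi(K)$. If $J\cap[a,b]$ is a
single point, then $SK_J$ is a translate of $K_J$, and $J$ is not bad. We may
thus assume $D>0$. Let $O_\pm$ be the set of $c\in\R$ for which
$c\pm[\rho r,r]$ is bad for some $r>0$.

First, we show that $O_+\cap O_-=\emptyset$ if $\alpha$ is small. Let
$J_1=c-[\rho r_1,r_1]$ and $J_2=c+[\rho r_2,r_2]$ with $r_1,r_2>0$, and
suppose that both sets $K_i\coloneqq K_{J_i}$ are nonempty. Let $p_\varepsilon$
be the density of $e^\top X$, where $X$ is uniform on $K+\varepsilon\ball$.
It is log-concave by the Brunn--Minkowski inequality. It is at most $n/D$,
because $K+\varepsilon\ball$ contains two cones of total height at least $D$
over each of its sections. Put $m_i\coloneqq\int_{J_i}p_\varepsilon$. Then
$m_1+m_2\le1$, and Lemma~\ref{lem:two} gives $m_1m_2\le(1-\rho)^2/4$.

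We have $SK_i+\varepsilon\ball\subset S(K_i+\varepsilon\ball)$ and
$K_i+\varepsilon\ball\subset
(K+\varepsilon\ball)_{J_i+[-\varepsilon,\varepsilon]}$. Therefore
\[
\frac{V_\varepsilon(SK_1)V_\varepsilon(SK_2)}{V_\varepsilon(K)^2}
\le N^2\prod_{i=1}^2\Big(m_i+\frac{2n\varepsilon}{D}\Big)
\le N^2\Big(\frac{(1-\rho)^2}{4}+\frac{2n\varepsilon}{D}
+\frac{4n^2\varepsilon^2}{D^2}\Big).
\]
Hence there are $\beta,\eta>0$, depending only on $n$, $N$, and $\rho$, such
that the left-hand side is at most $e^{-\beta}$ for $\varepsilon\le\eta D$.
For all $\varepsilon$, it is at most $e^{2nND/\varepsilon}$ by
\eqref{eq:dilate}, since $SK_i$ lies in a translate of $K+ND\ball$.
Integration yields
\[
\Psi(SK_1)+\Psi(SK_2)-2\Psi(K)
\le(\eta D)^\alpha\Big(-\frac{\beta}{\alpha}+\frac{2nN}{\eta(1-\alpha)}\Big).
\]
Fix $\alpha$ so small that the right-hand side is negative. Then $J_1$ and
$J_2$ cannot both be bad.

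Next, the sets $O_\pm$ are open. Indeed, if $J$ is bad, there is $z\in K$ with
$e^\top z$ in the interior of $J$. For small $t>0$, the set
$K'\coloneqq(1-t)K_J+tz$ satisfies
$\Psi(SK')=(1-t)^\alpha\Psi(SK_J)>\Psi(K)$. It lies in $K_{J+s}$ for all small
$|s|$, so these translates of $J$ are bad.

Finally, $a\notin O_-$ and $b\notin O_+$. Since $[a,b]$ is connected, the
disjoint open sets $O_\pm$ do not cover it. Any uncovered point $c$ has the
required property.
\end{proof}

\subsection{Compact sets}
For nonconvex sets and nonlinear contractions, monotonicity of
$V_\varepsilon$ is the Kneser--Poulsen conjecture. We therefore replace volume
by entropy, for which the corresponding statement is known. Below, $Z$ is a
standard Gaussian vector in $\R^n$, independent of the other variables.

\begin{theorem}[Aishwarya and Li \cite{AL}]\label{thm:AL}
If $T\colon\R^n\to\R^n$ is $1$-Lipschitz, then
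$\Ent(T(X)+\varepsilon Z)\le\Ent(X+\varepsilon Z)$ for every random vector $X$
and every $\varepsilon>0$.
\end{theorem}

Put $i_\varepsilon(X)\coloneqq\MI(X;X+\varepsilon Z)
=\Ent(X+\varepsilon Z)-\Ent(\varepsilon Z)$. For $\alpha\in(0,1)$ and a
nonempty compact set $K$, define
\[
\Theta(K)\coloneqq\sup_X\int_0^\infty
i_\varepsilon(X)\,\varepsilon^{\alpha-1}d\varepsilon,
\]
where $X$ ranges over random vectors that take finitely many values, all in
$K$.

\begin{lemma}\label{lem:Theta}
The functional $\Theta$ is monotone under inclusion, invariant under
isometries, and homogeneous of degree $\alpha$. Moreover,
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $c_0\alpha^{-1}(\diam K)^\alpha\le\Theta(K)\le\kappa(\diam K)^\alpha$,
where $c_0>0$ is an absolute constant;
\item $\Theta(K+\delta\ball)\le t^{-\alpha/2}\Theta(K)
+(1-t)^{-\alpha/2}\delta^\alpha\Theta(\ball)$ for $\delta>0$ and $t\in(0,1)$;
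\item $\Theta(T(K))\le\gamma^\alpha\Theta(K)$ for every $\gamma$-Lipschitz map
$T$ of $\R^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertions follow from the definition. Let $D\coloneqq\diam K$.
The Gaussian maximum entropy bound gives
$i_\varepsilon(X)\le(n/2)\ln(1+D^2/\varepsilon^2)$. If $D>0$ and $X$ is uniform
on two points at distance $D$, then $c_0\coloneqq i_D(X)$ is an absolute
positive constant, and $i_\varepsilon(X)\ge c_0$ for $\varepsilon\le D$.
This proves (i).

For (ii), write $X=X_1+X_2$, where $X_1\in K$ and $X_2\in\delta\ball$ are
functions of $X$. The output $X+\varepsilon Z$ can be realized as the sum of
$X_1+\varepsilon\sqrt t\,Z_1$ and $X_2+\varepsilon\sqrt{1-t}\,Z_2$ with
independent standard Gaussian vectors $Z_1,Z_2$. Data processing and
subadditivity of entropy give
$i_\varepsilon(X)\le i_{\varepsilon\sqrt t}(X_1)
+i_{\varepsilon\sqrt{1-t}}(X_2)$, and we integrate.

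Every admissible vector for $T(K)$ has the form $T(X)$ with $X$ admissible for
$K$. Thus (iii) follows from Theorem~\ref{thm:AL} and homogeneity.
\end{proof}

We write $K_\pm\coloneqq\{x\in K:\pm e^\top x\ge0\}$.

\begin{lemma}\label{lem:cut_compact}
Let $N<2$ and $\gamma\in(0,1)$. There exists $\alpha\in(0,1)$ such that
\[
\Theta(SK_+)+\Theta(SK_-)\le2\gamma^{-\alpha/2}\,\Theta(K)
\]
for every compact set $K$ for which $K_+$ and $K_-$ are nonempty.
\end{lemma}
\begin{proof}
Let $X_\pm$ be admissible for $K_\pm$, and let $b$ be an independent uniform
sign. Put $X\coloneqq X_b$ and $\xi\coloneqq e^\top X$, so that
$b\xi=|\xi|\le D\coloneqq\diam K$. We estimate
\[
\Delta(\varepsilon)\coloneqq
\tfrac12i_\varepsilon(SX_+)+\tfrac12i_\varepsilon(SX_-)-i_\varepsilon(X).
\]
Let $a\coloneqq\sqrt{N^2-1}<\sqrt3$ and $\zeta\coloneqq e^\top Z$, and let
$\zeta'$ be a further independent standard normal variable. Define
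\[
Y\coloneqq X+\varepsilon Z,\quad Y'\coloneqq a\xi/\varepsilon+\zeta',\quad
V\coloneqq e^\top Y/\varepsilon=\xi/\varepsilon+\zeta,\quad
s\coloneqq|\xi|/\varepsilon .
\]
The map $Sx\mapsto(x,ae^\top x)$ is a linear isometry into $\R^{n+1}$.
Hence observing $(Y,Y')$ is equivalent to observing $SX$ in Gaussian noise of
level $\varepsilon$. Since $\MI(X;Y)=\MI(X,b;Y)$, the chain rule gives
\begin{equation}\label{eq:chain}
\Delta(\varepsilon)=\MI(X;Y,Y'\mid b)-\MI(X,b;Y)
=\MI(X;Y'\mid Y,b)-\MI(b;Y).
\end{equation}
The first term is the cost of the stretch, and the second is the gain from
the cut.

Fix $\theta\in(0,1/2)$ with $\beta\coloneqq\ln\big(2(1-\theta)/N\big)>0$.
Let $R\ge2$ and $G\coloneqq\{|V|>R\}$. For any conditional density
$p(\cdot\mid V)$ and any conditional distribution $\pi(\cdot\mid V)$ on the
signs, nonnegativity of relative entropy yields
\[
\MI(X;Y'\mid Y,b)\le-\E\ln p(Y'\mid V)-\Ent(\zeta'),\qquad
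\MI(b;Y)\ge\E\ln\big(2\pi(b\mid V)\big).
\]
On $G$, let $p$ be normal with mean $aV$ and variance $N^2$, and let $\pi$ give
probability $1-\theta$ to the sign of $V$. Off $G$, let $p$ be standard normal
and $\pi$ uniform. Using $Y'-aV=\zeta'-a\zeta$ and averaging over $\zeta'$, we
obtain $\Delta(\varepsilon)\le\E\varphi$, where
\[
\varphi\coloneqq
\begin{cases}
\ln\dfrac{N}{2\pi(b\mid V)}+\dfrac{a^2(\zeta^2-1)}{2N^2}&\text{on $G$},\\[6pt]
a^2s^2/2&\text{off $G$}.
\end{cases}
\]

We condition on $(X,b)$ and use $bV=s+b\zeta$. There are three cases.
\begin{itemize}
\item Let $|\zeta|\le R/2$ and $s\ge2R$. Then $bV>R$, and hence
$\varphi=-\beta+a^2(\zeta^2-1)/(2N^2)$. The integral of $\zeta^2-1$ over
$\{|\zeta|\le R/2\}$ is nonpositive.
\item Let $|\zeta|\le R/2$ and $s<2R$. On $G$, we have $bV>R$, so
$|\zeta|\le s$ and $\varphi\le s^2/2$. Off $G$, we have $\varphi\le3s^2/2$.
\item Let $|\zeta|>R/2$. Off $G$, we have $s\le R+|\zeta|\le3|\zeta|$.
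Thus $\varphi\le14\zeta^2+\ln(1/\theta)$ both on and off $G$.
\end{itemize}
Put $\delta_R\coloneqq\E\big[(14\zeta^2+\ln(1/\theta)+\beta)
\mathbf 1_{\{|\zeta|>R/2\}}\big]$. We conclude that
\begin{equation}\label{eq:Delta}
\Delta(\varepsilon)\le\E\big[-\beta\mathbf 1_{\{s\ge2R\}}
+2s^2\mathbf 1_{\{s<2R\}}\big]+\delta_R\mathbf 1_{\{\varepsilon\le D\}}.
\end{equation}
To see that $\delta_R$ is not needed for $\varepsilon>D$, note that $s<1$
there, and that taking $p$ standard normal and $\pi$ uniform everywhere gives
$\Delta(\varepsilon)\le a^2\E s^2/2$.

Set $\alpha\coloneqq\beta/(8R^2)$. For fixed $\xi$, the integral of the
bracket in \eqref{eq:Delta} against $\varepsilon^{\alpha-1}d\varepsilon$ equals
\[
\Big(\frac{|\xi|}{2R}\Big)^\alpha
\Big(-\frac\beta\alpha+\frac{8R^2}{2-\alpha}\Big)\le0 .
\]
By Lemma~\ref{lem:Theta}(i),
\[
\int_0^\infty\Delta(\varepsilon)\varepsilon^{\alpha-1}d\varepsilon
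\le\frac{\delta_RD^\alpha}{\alpha}\le\frac{\delta_R}{c_0}\Theta(K).
\]
Taking suprema over $X_\pm$ gives
$\Theta(SK_+)+\Theta(SK_-)\le2(1+\delta_R/c_0)\Theta(K)$. Since
$R^2\delta_R\to0$ as $R\to\infty$, we have
$1+\delta_R/c_0\le\gamma^{-\alpha/2}$ for large $R$.
\end{proof}

\section{Stabilization under logarithmic quantization}\label{sec:log}
\subsection{System model}
\subsubsection{Logarithmic quantizer}
Let $\rho\in(0,1)$, $\chi_0>0$, and $\chi_j\coloneqq\rho^j\chi_0$ for
$j\in\mathbb Z$. The \emph{cells} of the quantizer $Q_\rho$ are the intervals
$[\chi_{j+1},\chi_j)$, their reflections, and $\{0\}$. These are the cells used
in \cite{Wakaiki}. The values attached to them are only labels. We take
$Q_\rho$ odd and equal to $2\rho\chi_j/(1+\rho)$ on $[\chi_{j+1},\chi_j)$, so
that
\begin{equation}\label{eq:sector}
|Q_\rho(y)-y|\le\frac{1-\rho}{1+\rho}|y|,\qquad
\rho|y|\le|Q_\rho(y)|\le2|y|.
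\end{equation}
For $\rho=0$, the quantizer $Q_0$ has the two cells $(-\infty,0)$ and
$[0,\infty)$.

\subsubsection{Self-triggered control system}
Let $t_0\coloneqq0$ and $q_k\coloneqq Q_\rho(y_k)$. A \emph{self-triggered
controller} is any rule that determines, from $q_0,\dots,q_k$, the next time
$t_{k+1}>t_k$ and a bounded measurable input on $[t_k,t_{k+1})$. We require
$t_k\to\infty$. The controller has \emph{period} $\tau$ if $t_k=k\tau$.

We call a controller \emph{stabilizing} if there is $r>0$ such that, for $w=0$
and $v=0$, all solutions with $\|x_0\|\le r$ exist for $t\ge0$ and
\[
\lim_{t\to\infty}\sup_{\|x_0\|\le r}\big(\|x(t)\|+\|u(t)\|\big)=0 .
\]
Let $\mathcal N(T)$ be the supremum, over these solutions, of the number of
sampling times in $[0,T)$. The \emph{sampling frequency} of the controller on
this ball is $\liminf_{T\to\infty}\mathcal N(T)/T$.

\subsection{Stability analysis}
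\subsubsection{Main results in logarithmic quantization case}

\begin{theorem}\label{thm:log}
Suppose that Assumption~\ref{assump:local} holds. Let $\rho\in(0,1)$, and let
$\tau$ be a regular period with
\[
(1-\rho)e^{h\tau}<2 .
\]
Then there exist a controller with period $\tau$ and zero-order hold, and
constants $r,\Gamma,\sigma>0$, such that the solution of \eqref{eq:plant}
satisfies
\[
\|x(t)\|+\|u(t)\|\le\Gamma\big(e^{-\sigma t}\|x_0\|+\bar d\,\big),\qquad t\ge0,
\]
whenever $\|x_0\|+\bar d<r$, where
$\bar d\coloneqq\|w\|_\infty+\|v\|_\infty$. If $f$ and $g$ are linear, one can
take $r=\infty$.
\end{theorem}

\begin{theorem}\label{thm:global}
Let $\rho\in(0,1)$, and suppose that Assumption~\ref{assump:global} holds with
\begin{equation}\label{eq:Nglobal}
N<\max\Big\{2,\ \frac{1+\rho}{1-\rho}\Big\}.
\end{equation}
Then there exist a rule that computes $u_k$ from $q_0,\dots,q_k$, and constants
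$\Gamma>0$ and $\vartheta\in(0,1)$, such that for all initial states and all
disturbances, the solution of \eqref{eq:sampled} satisfies
\begin{equation}\label{eq:ISS}
\|x_k\|+\|u_k\|\le\Gamma\Big(\vartheta^k\|x_0\|
+\sum_{i=0}^{k-1}\vartheta^{k-i}d_i\Big),\qquad k\ge0 .
\end{equation}
\end{theorem}

In neither theorem does the controller use the size of the initial state or of
the disturbances. The next result shows how close the conditions are to being
necessary.

\begin{theorem}\label{thm:converse}
Suppose that Assumption~\ref{assump:local} holds and that $f$ and $g$ are
linear. Let $\rho\in(0,1)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $A$ has a real eigenvalue $\lambda$ with
$(1-\rho)e^{\lambda\tau}\ge2$, then no controller with period $\tau$ is
stabilizing.
\item Every stabilizing self-triggered controller has sampling frequency at
least $h/\ln\big(22/(1-\rho)\big)$.
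\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]\label{rem:sharp}
For a linear plant with exactly one eigenvalue in the open right half-plane
and a regular period, \eqref{eq:main} is necessary and sufficient. The scalar
plant $x_{k+1}=ax_k+u_k$ with $a>1$ satisfies Assumption~\ref{assump:global}
for every $N>a$. Hence the bound in \eqref{eq:Nglobal} cannot be raised above
$2/(1-\rho)$. The ratio of these two bounds is at most $3/2$, and it tends to
$1$ as $\rho\to0$ and as $\rho\to1$.
\hspace*{\fill}$\triangle$
\end{remark}

\subsubsection{Proof of main results}
We construct the controller in three lemmas. They concern the sampled plant
\eqref{eq:sampled} in any of the following cases, where $\rho\in[0,1)$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $F(x,u)=\Phi x+Gu$ with $\U=\R^m$, the pair $(\Phi,G)$ is stabilizable,
$CG\ne0$, and \eqref{eq:contract} holds with $\gamma<1$ and $(1-\rho)N<2$;
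\item Assumption~\ref{assump:global} holds with $N<2$;
\item Assumption~\ref{assump:global} holds with $N<(1+\rho)/(1-\rho)$.
\end{enumerate}
The first lemma chooses an input for which every possible next measurement is
informative.

\begin{lemma}\label{lem:probe}
In each case, there exist $\alpha\in(0,1]$, $\lambda\in(0,1)$, and a functional
$\Xi$ on nonempty compact sets, assumed convex in case \textup{(a)}, such that
\[
\kappa^{-1}(\diam K)^\alpha\le\Xi(K)\le\kappa(\diam K)^\alpha
\]
and the following holds. For every such $K$ and every $\delta>0$, there is
$u\in\U$ with $\|u\|\le\kappa(\|K\|+\delta)$ such that, for each cell $J$ of
$Q_\rho$, the set
\[
K'\coloneqq\{x\in F(K,u)+\delta\ball:Cx\in\overline J\}
\]
is empty or satisfies $\Xi(K')\le\lambda\Xi(K)+\kappa\delta^\alpha$.
\end{lemma}
\begin{proof}
Put $H(u)\coloneqq F(K,u)+\delta\ball$. By \eqref{eq:contract}, $F(K,u)$ is
the image of $SK$ under the $\gamma$-Lipschitz map $F(S^{-1}\cdot,u)$.

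\emph{Case} (a). Take $\alpha$ from Lemma~\ref{lem:cut_convex}, and let
$\Xi(K)\coloneqq\Psi(SK)$. By Lemma~\ref{lem:Psi},
$\Psi(H(0))\le\gamma^\alpha\Xi(K)+\kappa\delta^\alpha$. Let $c$ be the point
given by Lemma~\ref{lem:cut_convex} for $H(0)$, so that
$|c|\le N\|K\|+\delta$. Let $u$ be the solution of $e^\top Gu=-c$ with least
norm. Then $K'$ is a translate of $H(0)_{c\pm[\rho r,r]}$ for some $r\ge0$;
when $\rho=0$, we take $r$ large. Thus $\Xi(K')\le\Psi(H(0))$ if $K'$ is
nonempty.

\emph{Case} (b). Take $\alpha$ from Lemma~\ref{lem:cut_compact}, and let
$\Xi(K)\coloneqq\Theta(SK)$. Lemma~\ref{lem:Theta} with $t=\sqrt\gamma$ shows
that, for a suitable $\kappa$ and all $u$,
\[
\gamma^{-\alpha/2}\Theta(H(u))<m\coloneqq
\gamma^{\alpha/4}\Xi(K)+\kappa\delta^\alpha .
\]
Let $O_\pm$ be the set of $u\in\U$ for which $H(u)_\pm$ is empty or
$\Xi(H(u)_\pm)<m$. By Lemma~\ref{lem:cut_compact}, $O_+\cup O_-=\U$.

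Both sets are open. Indeed, let $u^j\to u$. By compactness and continuity,
every sequence of points $x^j\in H(u^j)_+$ has a subsequence converging to a
point of $H(u)_+$. Hence $H(u^j)_+$ is eventually empty if $H(u)_+$ is empty.
Otherwise, it eventually lies in any given neighborhood of $H(u)_+$, and
Lemma~\ref{lem:Theta}(ii) with $t$ close to $1$ preserves the strict
inequality. The same argument applies to $O_-$.

Take $u_\pm$ from Assumption~\ref{assump:global}(ii) with
$r=2\|C\|(N\|K\|+\delta)$. Then $H(u_+)_-$ and $H(u_-)_+$ are empty, so
$u_+\in O_-$ and $u_-\in O_+$. The segment between $u_-$ and $u_+$ is
connected, and hence it contains a point $u\in O_+\cap O_-$. For this $u$,
each $K'$ lies in $H(u)_+$ or in $H(u)_-$, and the claim follows by
monotonicity.

\emph{Case} (c). Let $\alpha=1$, and let $\Xi(K)$ be the radius of the
smallest ball containing $SK$. Its center is $S\hat x$ for some $\hat x$ in
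the convex hull of $K$. The segment used in case (b) contains an input $u$
with $CF(\hat x,u)=0$. Let $q$ be the value of $Q_\rho$ on $J$. For $x\in K'$,
\eqref{eq:sector} gives $N|Cx-q|\le|Cx|$, and therefore
\[
\big\|S\big(x-F(\hat x,u)-qe/\|C\|\big)\big\|
\le\|x-F(\hat x,u)\|\le\gamma\Xi(K)+\delta .\qedhere
\]
\end{proof}

Second, we combine many probing steps with a few steering steps to halve a
known bound on the state.

\begin{lemma}\label{lem:block}
In each case, there exist $L\in\mathbb N$ with $\gamma^L\le1/4$ and constants
$\delta\in(0,1]$ and $\Gamma_0>0$ with the following property. For every
$\mu\ge0$, there is a rule that computes $u_k$ from $q_0,\dots,q_k$ for
$0\le k<L$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\|u_k\|\le\Gamma_0\mu$, whatever the measurements are;
\item if $\|x_0\|\le\mu$ and $d_k\le\delta\mu$ for $0\le k<L$, then
$\|x_L\|\le\mu/2$.
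\end{enumerate}
\end{lemma}
\begin{proof}
For $\mu=0$, use zero inputs. Let $\mu>0$. We choose $\ell\in\mathbb N$ and
$\eta\in(0,1)$ below; the constants $\kappa$ in this proof do not depend on
them. In case (a), put $\ell_0\coloneqq n$. Set $L\coloneqq\ell+\ell_0$ and
$K_0\coloneqq2\mu\ball$.

For $k<\ell$, let $u_k$ be the input of Lemma~\ref{lem:probe} for the set $K_k$
and the margin $\eta\mu$, and let $K_{k+1}$ be the set $K'$ for the cell
reported by $q_{k+1}$. If this set is empty, use zero inputs until time $L$.
Otherwise, at time $\ell$, pick $\hat x\in K_\ell$. In cases (b) and (c), apply
the inputs of Assumption~\ref{assump:global}(iii) that steer $\hat x$ to $0$.
In case (a), let $\mathcal R$ be the controllable subspace, and apply inputs,
linear in $\hat x$, that steer $\hat x$ in $n$ steps to the orthogonal
projection of $\Phi^n\hat x$ onto $\mathcal R^\perp$. Since
$\|K_{k+1}\|\le\kappa(\|K_k\|+\mu)$, statement (i) holds with $\Gamma_0$
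depending on $\ell$.

Assume the hypotheses of (ii), and put $z_k\coloneqq x_k+v_ke/\|C\|$. Then
$q_k=Q_\rho(Cz_k)$, and $\|z_{k+1}-F(z_k,u_k)\|\le\kappa\delta\mu$ for
$k<\ell$. If $\delta/\eta$ is small, induction gives $z_k\in K_k$ for
$k\le\ell$. Iterating Lemma~\ref{lem:probe}, we obtain
\[
\|x_\ell-\hat x\|\le\diam K_\ell+\kappa\delta\mu
\le\kappa\big((\lambda^\ell+\eta^\alpha)^{1/\alpha}+\delta\big)\mu .
\]
In cases (b) and (c), \eqref{eq:contract} yields
$\|x_L\|\le\kappa(\|x_\ell-\hat x\|+\delta\mu)$. In case (a), we must add the
term $\kappa\dist(x_\ell,\mathcal R)$. The map induced by $\Phi$ on
$\R^n/\mathcal R$ is Schur stable and is not affected by the input, so this
term is at most $\kappa(\lambda_1^\ell+\delta)\mu$ for some $\lambda_1<1$.
Taking $\ell$ large, $\eta$ small, and then $\delta$ small proves (ii).
\end{proof}

Third, we use the magnitudes reported by the quantizer to select $\mu$.

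\begin{lemma}\label{lem:scale}
Let $\rho>0$. In each case, there is a rule that computes $u_k$ from
$q_0,\dots,q_k$ and achieves \eqref{eq:ISS} for all initial states and
disturbances.
\end{lemma}
\begin{proof}
By \eqref{eq:contract} and \eqref{eq:sector}, there is $\kappa_0$ such that
\[
\|x_{k+1}\|\le\gamma\|x_k\|+\kappa_0(|q_k|+\|u_k\|+d_k).
\]
The controller computes $\omega_0\coloneqq0$ and
$\omega_{k+1}\coloneqq\gamma\omega_k+\kappa_0(|q_k|+\|u_k\|)$. On the $j$-th
block $jL\le k<(j+1)L$, it applies the rule of Lemma~\ref{lem:block} with a
scale $\mu_j$. Put
\[
X_j\coloneqq\|x_{jL}\|,\qquad\nu_j\coloneqq\omega_{jL},\qquad
D_j\coloneqq\sum_{k=jL}^{(j+1)L-1}d_k,
\]
and define $s_0\coloneqq\|x_0\|$ and $s_{j+1}\coloneqq(s_j+D_j)/2$. On the
$j$-th block, Lemma~\ref{lem:block}(i) gives
\begin{equation}\label{eq:inblock}
\|x_k\|+\|u_k\|\le\kappa\Big(X_j+\mu_j+\sum_{i=jL}^{k-1}d_i\Big).
\end{equation}
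Since $\gamma^L\le1/4$, there is $\kappa_1\ge1$, independent of the choice of
scales, such that
\begin{equation}\label{eq:nu}
X_j\le\nu_j+\kappa_1s_j,\qquad
\nu_{j+1}\le\nu_j/4+\kappa_1(X_j+\mu_j+D_j).
\end{equation}
We set $\mu_0\coloneqq0$ and
\[
\mu_{j+1}\coloneqq
\begin{cases}
\mu_j/2&\text{if $\nu_{j+1}\le6\kappa_1\mu_j$},\\
2\nu_{j+1}&\text{otherwise}.
\end{cases}
\]
In the second case, we call $j+1$ a \emph{reset}. We also count $0$ as a reset.
Thus $\mu_j=2\nu_j$ at every reset, and $\nu_j\le12\kappa_1\mu_j$ for all $j$.

Call block $j$ \emph{good} if $X_j\le\mu_j$ and $D_j\le\delta\mu_j$. After a
good block, \eqref{eq:nu} gives $\nu_{j+1}\le6\kappa_1\mu_j$. Hence there is no
reset, and $X_{j+1}\le\mu_{j+1}$ by Lemma~\ref{lem:block}(ii).

Let $j+1$ be a reset, and let $p\le j$ be the previous one. Block $j$ is not
good, so there is a first block $i\in\{p,\dots,j\}$ that is not good.
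If $D_i>\delta\mu_i$, then $\mu_i\le2s_{i+1}/\delta$. Otherwise $X_i>\mu_i$,
which forces $i=p$. In that case $2\nu_i<X_i\le\nu_i+\kappa_1s_i$, and so
$\mu_i\le4\kappa_1s_{i+1}$. Since $\mu_j=2^{i-j}\mu_i$ and
$2^{i-j}s_{i+1}\le s_{j+1}$, we have in both cases
\[
\mu_j\le\max\{2/\delta,4\kappa_1\}\,s_{j+1}.
\]
Together with \eqref{eq:nu}, this gives
$\mu_{j+1}=2\nu_{j+1}\le\kappa s_{j+1}$, with one constant for all resets.
Between resets, $\mu_j$ is halved while $s_{j+1}\ge s_j/2$. Hence
$\mu_j\le\kappa s_j$ for all $j$, and $X_j\le\kappa s_j$ by \eqref{eq:nu}.
Now \eqref{eq:inblock} yields \eqref{eq:ISS} with $\vartheta=2^{-1/L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Apply Lemma~\ref{lem:scale} in case (b) or (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Choose $N$ with $e^{h\tau}<N<2/(1-\rho)$. By Lemma~\ref{lem:metric}, the map
$F(x,u)=A_\tau x+B_\tau u$ falls under case (a). We apply the controller of
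Lemma~\ref{lem:scale} to \eqref{eq:plant} and include the linearization errors
in the disturbances of \eqref{eq:sampled}.

Put $a_k\coloneqq\|x(t_k)\|+\|u_k\|$. By Gronwall's inequality, for each
$\eta>0$ there is $r_\eta>0$ with the following property. If
$a_k+\bar d\le r_\eta$, then the solution exists on $[t_k,t_{k+1}]$, it is
bounded there by $\kappa(a_k+\bar d)$, and
\begin{equation}\label{eq:remainder}
d_k\le\eta a_k+\kappa\bar d .
\end{equation}
Let $b_k$ be the right-hand side of \eqref{eq:ISS}, which involves only
$d_0,\dots,d_{k-1}$. As long as $b_k+\bar d\le r_\eta$, we have $a_k\le b_k$
and
\[
b_{k+1}=\vartheta(b_k+\Gamma d_k)\le\vartheta(1+\Gamma\eta)b_k+\kappa\bar d .
\]
Fix $\eta$ with $\vartheta_1\coloneqq\vartheta(1+\Gamma\eta)<1$. If
$\|x_0\|+\bar d$ is small, induction gives
$b_k\le\kappa(\vartheta_1^k\|x_0\|+\bar d)$ and $b_k+\bar d\le r_\eta$ for all
$k$. This proves the estimate. For a linear plant, \eqref{eq:remainder} holds
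globally with $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(i) Let $\chi=\chi_j$ be a threshold. We claim that every open interval of
length $2\chi$ meets some cell in length at least $(1-\rho)\chi$. By symmetry,
suppose that its right endpoint is at least $\chi$. If its left endpoint is at
most $\rho\chi$, it contains $(\rho\chi,\chi)$. Otherwise, all cells that it
meets have length at least $(1-\rho)\chi$, and it either contains one of them
or meets at most two. This proves the claim.

By detectability, there is an eigenvector $p$ for $\lambda$ with $Cp=1$.
Consider $x_0=sp$ with $|s|<\chi$. On an interval of parameters $s$ that
produce the same $q_0,\dots,q_{k-1}$, the output $y_k$ equals
$e^{\lambda k\tau}s$ plus a constant. If these outputs fill an interval of
length at least $2\chi$, the claim gives a subinterval with a common value of
$q_k$, on which $y_{k+1}$ fills an interval of length at least
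$(1-\rho)\chi e^{\lambda\tau}\ge2\chi$. By induction,
$\sup_{|s|<\chi}|y_k|\ge\chi$ for all $k$. Since $\chi$ can be arbitrarily
small, the controller is not stabilizing.

(ii) We first show that, under any log-concave density on $\R$, some cell has
probability at least $(1-\rho)/22$. Let $P(y)$ be the probability of
$[y,\infty)$. This function is continuous and log-concave, and by symmetry we
may assume $P(0)\ge1/2$. Choose $y>0$ with $P(y)=P(0)/2$. Then
$P(2y)\le P(0)/4$, so $[y,2y]$ has probability at least $1/8$. This interval
meets at most $2+\ln2/\ln(1/\rho)\le(2+\ln2)/(1-\rho)$ cells, and
$8(2+\ln2)<22$.

Let $h>0$, and start with a small ball of initial states in the spectral
subspace of $A$ for the open right half-plane. On a convex subset with a
common measurement history, the next output is an affine function of $x_0$.
It is nonconstant by detectability, so it has a log-concave density under the
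uniform distribution. At each sample, we can therefore retain a convex subset
with a common measurement and at least the fraction $(1-\rho)/22$ of the
volume. At time $T$, the retained states fill a set whose volume, in the
dimension of this subspace, is at least
$\kappa^{-1}e^{hT}\big((1-\rho)/22\big)^{\mathcal N(T)}$. This must stay
bounded as $T\to\infty$, which gives the assertion.
\end{proof}

\begin{remark}[Model errors and delays]
The proof of Theorem~\ref{thm:log} uses the plant only through
\eqref{eq:remainder} and the bound between samples. Hence the same controller
tolerates errors in $f$ and $g$ that are bounded by a small multiple of
$\|x\|+\|u\|$. It also tolerates unknown, time-varying input delays of
sufficiently small size $D$. These add at most
$\kappa D(a_k+a_{k-1})\le\kappa Db_k$ to $d_k$.
\hspace*{\fill}$\triangle$
\end{remark}

\begin{remark}[Benefit of self-triggering]
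Let $\rho>0$, and consider $\dot x=hx+u$, $y=x$ with $h>0$. The infimum of the
sampling frequency over self-triggered controllers is $h/\ln N_*$, where
$N_*\coloneqq2+2/(1-\rho)$. This is strictly below the infimum
$h/\ln\big(2/(1-\rho)\big)$ over periodic controllers.

For the lower bound, suppose that an interval meets every cell in length at
most $m$, and let $\chi$ be the largest threshold with $(1-\rho)\chi\le m$.
The interval either lies in $[-\chi-m,\chi+m]$ or meets at most two cells.
Its length is thus at most $N_*m$, and we argue as in
Theorem~\ref{thm:converse}(ii).

Conversely, suppose that the state is known to lie in an interval of length
$(1-\rho)\chi_j$. Wait for the time $h^{-1}\ln N_*$, holding the input that
carries this interval to $[-(2-\rho)\chi_j,(2-\rho)\chi_j]$. The next sample
restores the length $(1-\rho)\chi_j$. A fixed number of quick bisections
replaces $j$ by $j+1$, and these can be inserted arbitrarily rarely.
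\hspace*{\fill}$\triangle$
\end{remark}

\section{Stabilization under one-bit quantization}\label{sec:sign}
\subsection{System model}
We keep the closed loop of Section~\ref{sec:log} and set $\rho=0$. The sensor
now reports only whether $y_k\ge0$. Since it gives no magnitudes, we start from
a known bound on the initial state, as in the zooming scheme of
\cite{Wakaiki}. Here, however, the scale is a variable of the controller alone.

\subsection{Stability analysis}
\subsubsection{Main result in one-bit quantization case}

\begin{theorem}\label{thm:sign}
Let $\rho=0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Under Assumption~\ref{assump:local}, the infimum of the sampling
frequency over all stabilizing self-triggered controllers for \eqref{eq:plant}
equals $h/\ln2$. More precisely, for every regular $\tau$ with $e^{h\tau}<2$,
there are $\Gamma,\sigma>0$ such that, for every small $r>0$, a controller with
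period $\tau$ and zero-order hold achieves
\[
\|x(t)\|+\|u(t)\|\le\Gamma re^{-\sigma t}
\]
whenever $\|x_0\|\le r$, $w=0$, and $v=0$. For linear plants, $r$ is arbitrary.
\item If Assumption~\ref{assump:global} holds with $N<2$, then there are
$\Gamma>0$ and $\vartheta\in(0,1)$ such that, for all $r,\bar d\ge0$, some
controller for \eqref{eq:sampled} achieves
\[
\|x_k\|+\|u_k\|\le\Gamma(\vartheta^kr+\bar d\,)
\]
whenever $\|x_0\|\le r$ and $\sup_kd_k\le\bar d$.
\end{enumerate}
\end{theorem}

Thus, with a comparator, self-triggering cannot improve on periodic sampling
in the worst case. Applying (i) to the scalar plant of Remark~\ref{rem:sharp}
shows that the constant $2$ in (ii) is optimal.

\subsubsection{Proof of main result}
The lower bound is the volume argument of the data-rate theorem
\cite{NEMM,Kawan}. We give it in a form that allows self-triggered schedules.

\begin{lemma}\label{lem:lower}
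Under Assumption~\ref{assump:local} and for $\rho=0$, every stabilizing
controller has sampling frequency at least $h/\ln2$.
\end{lemma}
\begin{proof}
We may assume that $h>0$ and that $\mathcal N(T)<\infty$ for all $T$. Choose
coordinates in which $A=\operatorname{diag}(A_1,A_2)$,
$\operatorname{tr}A_1=h$, and
\[
z_1^\top A_1z_1\ge2a\|z_1\|^2,\qquad z_2^\top A_2z_2\le a\|z_2\|^2
\]
for some $a>0$. Let $0<\eta<a/2$. Differentiating $\|z_1\|^2-\|z_2\|^2$ shows
that the cone $\{\|z_2\|\le\|z_1\|\}$ is forward invariant for every equation
\begin{equation}\label{eq:perturbed}
\dot z=\big(A+E(t)\big)z,\qquad\|E(t)\|\le\eta .
\end{equation}

After some time $T_0$, all the states and inputs under consideration lie in a
ball on which $\|\partial_xf-A\|\le\eta$. There are finitely many measurement
records on $[0,T_0)$, so one of them occurs on a Borel set of initial states of
positive measure. The flow for the corresponding input is a diffeomorphism onto
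its image, so these states fill a set of positive measure at time $T_0$.
By Fubini's theorem, this set has a slice $\Omega\subset\{x_2=\text{const}\}$
of positive measure in the variable $x_1$.

Let $T>T_0$. The records on $[0,T)$ form a prefix-free set of binary words of
length at most $\mathcal N(T)$. They divide $\Omega$ into at most
$2^{\mathcal N(T)}$ Borel pieces, each with a common input. The difference of
two solutions from one piece solves an equation \eqref{eq:perturbed} and starts
in the cone. Hence $x_1(T_0)\mapsto x_1(T)$ is injective on the piece. The
variational equation also has the form \eqref{eq:perturbed}, so the tangent
space of the slice remains a graph of slope at most $1$ over the first block.
By Liouville's formula, the Jacobian of this map is at least
$e^{(h-2n\eta)(T-T_0)}$. Its image lies in a fixed ball, and therefore
\[
0<\vol\Omega\le\kappa\,2^{\mathcal N(T)}e^{-(h-2n\eta)(T-T_0)}.
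\]
Let $T\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
For (ii), apply Lemma~\ref{lem:block} in case (b) on successive blocks with
$\mu_j\coloneqq\max\{2^{-j}r,\bar d/\delta\}$. Induction gives
$\|x_{jL}\|\le\mu_j$. Within the $j$-th block, the state and the input are
bounded by $\kappa\mu_j$.

For (i), choose $N\in(e^{h\tau},2)$. By Lemma~\ref{lem:metric}, the sampled
linearization falls under case (a). Apply Lemma~\ref{lem:block} with
$\mu_j\coloneqq2^{-j}r$. If $\|x(t_{jL})\|\le\mu_j$ and $r$ is small, then
Lemma~\ref{lem:block}(i) and Gronwall's inequality bound the state and the
input by $\kappa\mu_j$ on the whole block. The linearization errors are then
$o(\mu_j)$, and so they are at most $\delta\mu_j$ for small $r$. For linear
plants they vanish. Hence $\|x(t_{(j+1)L})\|\le\mu_{j+1}$, and the estimate
follows by induction. Lemmas~\ref{lem:regular} and \ref{lem:lower} now
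identify the infimum.
\end{proof}

\section{Lur'e system}\label{sec:lure}
Consider
\[
\dot x=A_0x+Bu+\xi\varphi(\eta^\top x)+w,\qquad y=Cx,
\]
where $C\ne0$, the pair $(A_0,B)$ is controllable, $\xi$ lies in the range of
$B$, and $\varphi$ is continuously differentiable with $\varphi(0)=0$ and
$s_{\min}\le\varphi'\le s_{\max}$. We allow waveforms between samples, so
$\U=L^\infty([0,\tau];\R^m)$, and let $F$ be the time-$\tau$ map for $w=0$.
By Gronwall's inequality, $F$ is Lipschitz continuous,
$\|w_k\|\le\kappa\|w\|_\infty$, and estimates at the sampling times extend to
all times.

\subsubsection*{On conditions (ii) and (iii) of Assumption~\ref{assump:global}}
Steer the linear part from $x$ to $x'$ in time $\tau$ with minimum energy, and
add the input that cancels the nonlinearity along this trajectory. The
resulting input has norm at most $\kappa(\|x\|+\|x'\|)$. Both conditions
follow.

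\subsubsection*{On condition (i) of Assumption~\ref{assump:global}}
Put $A(s)\coloneqq A_0+s\xi\eta^\top$. Suppose that $P\succ0$ and $b,c>0$
satisfy $CP^{-1}C^\top=1$ and
\begin{equation}\label{eq:LMI}
A(s)^\top P+PA(s)\preceq-2cP+bC^\top C,\qquad s\in\{s_{\min},s_{\max}\}.
\end{equation}
Use the norm $\|x\|^2=x^\top Px$, for which $\|C\|=1$, and let $d$ bound
$\|A(s)\|$ at both slopes. We claim that condition (i) holds with $N<2$ if
\begin{equation}\label{eq:tauLure}
2b\tau<3\qquad\text{and}\qquad b(e^{d\tau}-1)^2<c .
\end{equation}
The difference $z$ of two solutions with the same input satisfies
$\dot z=A(s(t))z$ with $s(t)\in[s_{\min},s_{\max}]$. Hence
$|Cz(t)|\le|Cz(0)|+(e^{d\tau}-1)\|z(0)\|$ on $[0,\tau]$, and \eqref{eq:LMI}
gives
\[
\|z(\tau)\|^2\le\Big(e^{-2c\tau}+(1-e^{-2c\tau})
\frac{b(e^{d\tau}-1)^2}{c}\Big)\|z(0)\|^2+2b\tau|Cz(0)|^2 .
\]
By \eqref{eq:tauLure}, the first coefficient is less than $1$ and the second is
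less than $3$. It remains to take $\gamma$ close to $1$ and $N$ close to $2$.

\section{Examples}\label{sec:examples}
\subsection{A two-tank system}
The two-tank system of \cite{Wakaiki} has the linearization
\[
A=\begin{bmatrix}-1&1\\1&-1\end{bmatrix},\qquad
B=\begin{bmatrix}1\\0\end{bmatrix}.
\]
The logarithmic scheme of that paper measures both levels and requires
$\rho>0.7734$. Here $h=0$, and every period is regular when either level is
the output. By Theorems~\ref{thm:log} and \ref{thm:sign}, one level suffices
for local exponential stabilization with every $\rho\in[0,1)$ and every
$\tau>0$. In particular, a single float switch is enough. Unlike
\cite{Wakaiki}, we do not obtain an explicit region of attraction.

\subsection{An inverted pendulum}
Let $\dot x_1=x_2$, $\dot x_2=\sin x_1+u$, and $y=x_1$. Then $h=1$, and every
period is regular. Local stabilization is possible for
$\tau<\ln\big(2/(1-\rho)\big)$. For $\rho=0.1$, this bound is about $0.80$,
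whereas \eqref{eq:EM} gives about $0.20$. If the sensor reports only the side
to which the pendulum leans, the critical period is exactly $\ln2$.

For a global statement, use $\|x\|^2=x_1^2+(x_2-x_1)^2$. In the coordinates
$(x_1,x_2-x_1)$,
\[
A(s)=\begin{bmatrix}1&1\\s-1&-1\end{bmatrix},\qquad|s|\le1 .
\]
Thus \eqref{eq:LMI} holds with $c=1/2$ and $b=4$, we may take $d=\sqrt7$, and
$\tau=0.11$ satisfies \eqref{eq:tauLure}. With this period and waveform inputs,
every logarithmic quantizer of the angle yields global exponential
input-to-state stability on $\R^2$.

\section{Conclusion}\label{sec:conclusion}
A fixed logarithmic quantizer on one output permits stabilization when
$(1-\rho)e^{h\tau}<2$, and no larger constant works for all plants. This
inequality goes beyond the limit of quadratic stabilization and reduces to the
data-rate theorem for a comparator. A contraction condition in the unmeasured
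directions gives global results for nonlinear plants. In all cases, the input
takes over the work that is usually assigned to an encoder.

Several questions remain. For $\rho>0$ and a given linear plant with several
unstable eigenvalues, we have located the critical constant only between $2$
and $22$. For $0<\rho<1$, the best bound in Theorem~\ref{thm:global} is known
only within the factor of Remark~\ref{rem:sharp}. Delays comparable with the
sampling period are not covered. Finally, applications would require estimates
of the overshoot near the limit and an efficient way to compute the probing
inputs.

\appendix
\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:two}]
We compare $p$ with an exponential, a device familiar from the localization
method \cite{KLS}. After an affine change of variable, $J=[0,1]$,
$J_1=[0,s_1]$, and $J_2=[1-s_2,1]$. Put $s\coloneqq s_1+s_2\le1$ and
$m_i\coloneqq\int_{J_i}p$. We may assume $m_1,m_2>0$.

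The ratio $\int_{J_1}e^{-ay}dy\big/\int_{J_2}e^{-ay}dy$ is continuous in $a$,
and it tends to $0$ as $a\to-\infty$ and to $\infty$ as $a\to\infty$. Hence
some function $\tilde p(y)=be^{-ay}$ has the integrals $m_1$ and $m_2$ over
$J_1$ and $J_2$. The set $\{p\ge\tilde p\}$ is an interval by log-concavity.
It meets both $J_1$ and $J_2$, because the integrals agree there. It thus
contains the gap between them, and $m\coloneqq\int_J\tilde p\le\int_Jp\le1$.

If $a=0$, then $m_1m_2=m^2s_1s_2\le s^2/4$. If $a\ne0$, then
\[
\frac{m_1m_2}{m^2}
=\frac{e^{-as}(e^{as}-e^{as_2})(e^{as_2}-1)}{4\sinh^2(a/2)}
\le\frac{\sinh^2(as/2)}{4\sinh^2(a/2)}\le\frac{s^2}{4}.
\]
Here we used $xy\le(x+y)^2/4$ and then the convexity of $\sinh$ on
$[0,\infty)$.
\end{proof}

\end{document}
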